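# The derived series of GGS-groups on trees of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petschick determined the derived series of GGS-groups on trees of odd prime degree. We treat every degree $m\ge3$. The derived subgroups all have finite index exactly when the defining vector is non-constant modulo every prime divisor of $m$. In that case we describe the higher derived subgroups and give an exact recursion for their indices. Outside an explicit exceptional family, we give a closed formula in terms of the defining vector. We also classify the branch GGS-groups, answering two questions of Di Domenico, Fernández-Alcober and Gavioli.

## 1. Introduction

Let $m\ge 3$, $X=\mathbb Z/m$ and $e=(e_1,\dots,e_{m-1})\in(\mathbb Z/m)^{m-1}$. Put $e_0=0$. The *GGS-group* $G=\langle a,b\rangle$ acts on the tree of words over $X$. The automorphism $a$ adds $1$ to the first letter. The automorphism $b$ fixes the first level and has sections
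$$b=(b,a^{e_1},\dots,a^{e_{m-1}}).$$
We always assume $\gcd(m,e_1,\dots,e_{m-1})=1$, so that $G$ is level-transitive. Using sections, we identify the first level stabiliser $S$ of $G$ with a subgroup of the direct power $G^X$.

The group $G$ is *branch* if all its rigid level stabilisers $\operatorname{Rist}(n)$ have finite index. It is *regular branch* over a finite-index subgroup $K\le S$ if $K^X\le K$. Regular branch groups are branch.

### Known results

Let $m=p$ be an odd prime and let $e$ be non-constant. Extending Vieira's work [6] on the Gupta–Sidki 3-group, Petschick [5] proved that, for $n\geq2$, one has $G^{(n+1)}=(G^{(n)})^X$ and
$$\log_p|G:G^{(n)}|=p^{n-2}\bigl(p+\operatorname{con}(e')+\operatorname{sym}(e'')\bigr)-\frac{p^{n-1}-1}{p-1}\operatorname{sym}(e)+1. \tag{1}$$
Here $e'$ and $e''$ are the first and second difference vectors, and $\operatorname{con},\operatorname{sym}\in\{0,1\}$ record whether a vector is constant or symmetric. We quote (1) from the arXiv version. The 2026 journal version also concerns prime degree. I know of no corresponding result in composite degree.

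In composite degree even the branch property has been only partly understood. For $m=p^r$, Vovkivsky [7] treated the periodic groups, and the best results I know are those of Di Domenico, Fernández-Alcober and Gavioli [1]. Let $\mathcal E$ be the set of vectors that, modulo $p$, are constant on the non-zero elements of some subgroup of $X$ and vanish outside it. For $p=2$, let $\mathcal E'$ be the set of vectors whose only odd entry is $e_{m/2}$. They prove the following.

- If $e\notin\mathcal E$, then $G$ is regular branch over $\gamma_3(G)$. This also holds for certain "partially constant" vectors in $\mathcal E$.
- If $e\notin\mathcal E'$, then $G$ is weakly branch.
- If $e$ is constant, then $G$ is not branch.

They leave open which vectors in $\mathcal E$ give branch groups, and which vectors in $\mathcal E'$ give weakly branch groups.

### New results

Call $e$ *admissible* if $(e_1,\dots,e_{m-1})$ is non-constant modulo every prime dividing $m$. The first theorem answers both questions, in every degree.

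**Theorem A.** *The following are equivalent:*

1. *$e$ is admissible;*
2. *$G''$ has finite index;*
3. *every $G^{(n)}$ has finite index;*
4. *$G$ is branch;*
5. *$G$ is regular branch;*
6. *$G$ is just infinite.*

Put
$$d(e)=\gcd\bigl(m,\ e_k : k\in X,\ 2k\ne0\bigr),\qquad \sigma=|(G')^X:S'|,\qquad \tau=|(G')^X:G''|.$$
Let $n_0=2$ if $d(e)\in\{1,m\}$, and let $n_0=4$ otherwise. In particular, $n_0=2$ whenever $m$ is odd.

**Theorem B.** *Let $e$ be admissible. Then $\sigma$ and $\tau$ are finite, and for all $n\ge n_0$,*
$$G^{(n+1)}=(G^{(n)})^X,\qquad |G:G^{(n+1)}|=\frac{|G:G^{(n)}|^m}{m^{m-1}\sigma}.$$
*If $n_0=2$, then for all $n\ge2$,*
$$|G:G^{(n)}|=m^{m^{n-1}+1}\;\tau^{m^{n-2}}\;\sigma^{-(m^{n-1}-1)/(m-1)}. \tag{2}$$

Call $e$ *special* if, for some prime $p\mid m$, one of the following holds in $F=\overline{\mathbb F}_p$.

- **(a)** There are a subgroup $H\le X$, a homomorphism $\rho:H\to F^\times$ and $\lambda\in F$ such that $e_k=\lambda\rho(k)$ for $k\in H\setminus\{0\}$ and $e_k=0$ for $k\notin H$.
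- **(b)** There are a homomorphism $\rho:X\to F^\times$ and $\lambda\in F$ such that $e_k=\lambda(1+\rho(k))$ for all $k\ne0$.
- **(c)** The degree $m$ is even and, for $k\ne0$, the entry $e_k$ depends only on the parity of $k$.

By (a), a non-special vector is admissible and has $d(e)=1$.

In the finite ring $R=(\mathbb Z/m)[z]/(z^m-1)$, put $r_k=e_kz^k-e_{-k}$ and define the ideals
$$J_0=(r_k: k\in X),\qquad J_1=(r_{k+l}-z^lr_k-r_l: k,l\in X).$$

**Theorem C.** *If $e$ is not special, then $\gamma_3(G)^X\le G''$, and (2) holds with*
$$\sigma=|R/J_0|,\qquad \tau=|R/J_1|.$$

In prime degree only the constant vectors are special, so Theorem C covers every case of (1). There $\sigma=p^{\operatorname{sym}(e)}$ and $\tau=p^{\operatorname{con}(e')+\operatorname{sym}(e'')}$. For odd prime powers the special vectors are exactly those in $\mathcal E$, and none of them defines a periodic group [1, §2].

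For special vectors I do not have a general closed formula for the constants. When $n_0=2$, Proposition 7 computes them by integer linear algebra, and Section 8 evaluates them for the second Grigorchuk group. When $n_0=4$, I do not evaluate the initial constants of the recursion, and I do not know whether $4$ can be lowered.

The use of commutators with small support follows [1, 3]. The idea of locating $G''$ between $\gamma_3(G)^X$ and $(G')^X$ is Petschick's.

## 2. Preliminaries

Actions are on the right, $[g,h]=g^{-1}h^{-1}gh$, and longer commutators are left-normed. Write
$$\gamma_3=\gamma_3(G),\qquad b_i=b^{a^i},\qquad c=[b,a]=b_0^{-1}b_1,\qquad \nu_r(t)=1+t+\dots+t^{r-1}.$$
The subgroup $S=\langle b_i:i\in X\rangle$ has index $m$, and conjugation by $a$ shifts its coordinates. Let $\pi_k:S\to G$ be the $k$th projection and let $S_k=\ker\pi_k$. Then
$$\pi_i(b_i)=b,\qquad \pi_k(b_i)=a^{e_{k-i}}\quad(k\ne i). \tag{3}$$
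We use the following facts repeatedly.

- Each $\pi_k$ is onto, so it maps normal subgroups of $S$ to normal subgroups of $G$.
- A normal subgroup of $G$ containing $K\times1\times\dots\times1$ contains $K^X$.
- For $Y\subseteq X$, the group $\langle b_i:i\in Y\rangle'$ is *supported in* $Y$, meaning that its other coordinates are trivial. Subgroups with disjoint supports commute.

Let $N_{ij}$ be the normal closure of $[b_i,b_j]$ in $S$. It is supported in $\{i,j\}$, and these subgroups generate $S'$.

Let $L_d$ be the normal closure of $[b,a^d]$ in $G$. It is the least normal subgroup modulo which $a^d$ is central. Hence
$$L_1=G',\qquad L_dL_{d'}=L_{\gcd(m,d,d')},\qquad \pi_0(N_{0j})=L_{e_{-j}}.$$

Let $\Gamma=\langle a,b\mid a^m,b^m\rangle$, and let $\mathcal K$ be the kernel of $\Gamma\to G$. The normal closure $\Delta$ of $b$ in $\Gamma$ is the free product of the groups $\langle b_i\rangle$. Thus (3) defines a homomorphism $\psi:\Delta\to\Gamma^X$. We have $\mathcal K\le\Delta$ and $\psi(\mathcal K)\le\mathcal K^X$.

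The next two lemmas use the standard contraction argument (compare [1, 5]).

**Lemma 1.** *If $\Lambda\le\Gamma$ satisfies $\psi^{-1}(\Lambda^X)\le\Lambda$, then $\mathcal K\le\Lambda$.*

*Proof.* Write $w\in\mathcal K$ as a reduced word $b_{i_1}^{t_1}\cdots b_{i_l}^{t_l}$. We use induction on $l$, which is the number of $b$-syllables of $w$. The case $l=0$ is trivial, and $l=1$ is impossible because $b$ has order $m$ in $G$. If $l\ge2$, each coordinate of $\psi(w)$ lies in $\mathcal K$ and has at most $\lceil l/2\rceil<l$ such syllables. So $\psi(w)\in\Lambda^X$, and $w\in\Lambda$. ∎

**Lemma 2.** *The $b$-exponent sum $\varepsilon:G\to\mathbb Z/m$ is well defined, $G'=S\cap\ker\varepsilon$, and $|G:G'|=m^2$. The $b_i$ form a basis of $S/S'\cong(\mathbb Z/m)^X$. The group $G'/\gamma_3$ is cyclic of order $m$, generated by $c$.*

*Proof.* The exponent sum of $w\in\Delta$ is the sum of the exponent sums of the coordinates of $\psi(w)$. So Lemma 1 applies to the kernel of the exponent sum, and $\varepsilon$ is well defined. Together with $G/S\cong\mathbb Z/m$, this gives the claims about $G'$. The identities $\varepsilon(\pi_k(b_i))=\delta_{ik}$ give the claim about $S/S'$.

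The element $c$ generates $G'/\gamma_3$, and $c^m\equiv[b^m,a]=1$. The map $g\mapsto\sum_k k\,\varepsilon(\pi_k(g))$ is a $G$-invariant homomorphism $G'\to\mathbb Z/m$ sending $c$ to $1$. So the order is exactly $m$. ∎

## 3. Inadmissible vectors

The construction below generalises the infinite virtually abelian quotient known for the constant vector [2].

**Proposition 3.** *If $e$ is not admissible, then $G/G''$ is infinite, and $G$ is neither branch nor just infinite.*

*Proof.* Suppose that $p\mid m$ and $e_k\equiv\lambda\pmod p$ for all $k\ne0$. Then $p\nmid\lambda$. Let $\zeta\in\mathbb C$ be a primitive $p$th root of unity and put $\eta=\zeta^\lambda$. Let $\Gamma$ act on $\mathbb C$ by
$$u^a=\zeta u,\qquad u^b=\eta u+1-\eta .$$
Then $u^{b_i}=\eta u+(1-\eta)\zeta^i$. Through $\psi$, the group $\Delta$ acts coordinatewise on $\mathbb C^X$, and
$$v^{b_i}=\eta v+(1-\eta)\delta_i, \tag{4}$$
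where $\delta_i$ is the $i$th basis vector. Hence the surjection $\ell:\mathbb C^X\to\mathbb C$, $\ell(v)=\sum_k\zeta^kv_k$, is $\Delta$-equivariant. The kernel of the action on $\mathbb C$ therefore satisfies the hypothesis of Lemma 1, and the action descends to $G$. Its image is metabelian and $c$ acts as a non-zero translation, so $G/G''$ is infinite.

By (4), $S$ preserves the hyperplane $\sum v_k=1$. If $G$ were branch, $S$ would contain $(c^n,1,\dots,1)$ for some $n>0$. This element does not preserve the hyperplane.

Finally, $b_i^{-1}b_{i+1}$ translates $\mathbb C^X$ by $(1-\eta)(\delta_{i+1}-\delta_i)$, and conjugation by $b$ multiplies translation vectors by $\eta$. As $\zeta$ is a power of $\eta$, some element of $S$ translates by
$$(1-\eta)\bigl((\delta_2-\delta_1)-\zeta(\delta_1-\delta_0)\bigr).$$
This is a non-zero vector in $\ker\ell$. So the action on $\mathbb C$ is not faithful, and $G$ has an infinite proper quotient. ∎

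## 4. Three lemmas

From now on $e$ is admissible. Equivalently, the differences $e_k-e_l$ with $k,l\neq0$ generate $\mathbb Z/m$.

**Lemma 4.**

1. *$\pi_k(G^{(n+1)})=G^{(n)}$ for all $k\in X$ and $n\ge0$.*
2. *Let $K\le H\le S$ be normal subgroups of $G$, with $H/K$ abelian and centralised by $G'$. Then $(b-1)^m$ annihilates $H/K$. If $\nu_m(b)$ also annihilates $H/K$, then so does $m^m$.*
3. *The group $M=G'/G''$ is finite.*

*Proof.* (1) For $i,j\ne k$ we have $\pi_k(b_i^{-1}b_j)=a^{e_{k-j}-e_{k-i}}$, so $a\in\pi_k(G')$. Then $\pi_k(b_i^{-1}b_k)$ shows that $b\in\pi_k(G')$. Now take derived subgroups.

(2) By (1), we can choose $s_k\in bG'\cap S_k$ for each $k$. For $g\in H$, every coordinate of $[g,s_0,\dots,s_{m-1}]$ is trivial. Each $s_k$ acts on $H/K$ as $b$ does, which proves the first claim. The second follows from $\nu_m(b)\equiv m \pmod{b-1}$.

(3) The element $c$ generates $M$ as a module over $\mathbb Z[G/G']$. The relation $[b^m,a]=1$ shows that $\nu_m(b)$ annihilates it. By (2), $M$ is a finitely generated abelian group of finite exponent. ∎

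Part (1) gives $G^{(n+1)}\le(G^{(n)})^X$. It also gives, for $K\trianglelefteq G$,
$$K^X\le G^{(n+1)}\quad\Longrightarrow\quad [K,G^{(n)}]^X=[K^X,G^{(n+1)}]\le G^{(n+2)}. \tag{5}$$

**Lemma 5.** *Let $d<m$ be a positive divisor of $m$. Put $A_0=L_d$ and $A_{n+1}=[A_n,G^{(n)}]$. Then $G/L_d$ is finite and soluble, and $A_4=G^{(4)}$.*

*Proof.* We have $b_{i+d}\equiv b_i$ modulo $L_d$. So each of $\langle b_0,\dots,b_{d-1}\rangle$ and $\langle b_d,\dots,b_{2d-1}\rangle$ maps onto $S/L_d$. Their derived subgroups have disjoint supports, so $S''\le L_d$. Thus $G/L_d$ is soluble.

For finiteness, it suffices to show that the finitely generated abelian group $S'/S''$ has finite exponent. Fix $i\ne j$ and put
$$N=N_{ij},\qquad P=N\cap S'',\qquad Q=N\cap S_j.$$
The $\mathbb Z[S/S']$-module $N/P$ is generated by $[b_i,b_j]$, so it is annihilated by $\nu_m(b_i)$ and $\nu_m(b_j)$. Since $N$ is supported in $\{i,j\}$,
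$$N/PQ\cong\pi_j(N)/\pi_j(P),\qquad PQ/P\cong\pi_i(Q)/\pi_i(P\cap Q).$$
Both right-hand sides are centralised by $G'=\pi_i(S')=\pi_j(S')$. The action of $b$ corresponds to that of $b_j$ in the first and to that of $b_i$ in the second. By Lemma 4(2), $m^m$ annihilates both. Hence $m^{2m}$ annihilates $N/P$, and therefore $S'/S''$.

For the last claim we use an elementary fact. If $H=UA=VA$ with $U,V\le H$ and $A\trianglelefteq H$, then
$$H'=[U,V][A,H], \tag{6}$$
because $A$ is central modulo $[A,H]$. Note also that $A_n\le G^{(n)}$.

Modulo $A_1$, the element $b_i^{-1}b_{i+d}=[b,a^d]^{a^i}$ is independent of $i$. Hence $S=BA_1$ for $B=\langle b_0,\dots,b_d\rangle$, and so $G'=(B\cap G')A_1$. By (6), $G''=UA_2$, where $U=(B\cap G')'$ is supported in $\{0,\dots,d\}$.

Conjugating gives $G''=U^{a^d}A_2$. By (6) again, $G'''=VA_3$ with $V=[U,U^{a^d}]$. The group $V$ is supported in $\{d\}$ if $2d<m$, and in $\{0,d\}$ if $2d=m$. In the latter case $d\ge2$. So $V$ and $V^a$ have disjoint supports, and a final use of (6) gives $G^{(4)}=[V,V^a]A_4=A_4$. ∎

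**Lemma 6.** *If $m\ge4$ and $j\in X$ satisfies $2j\ne0$, then $\pi_0(G''\cap S_j)=G'$.*

*Proof.* Put $D=G''/(G''\cap S_0)(G''\cap S_j)$. By Lemma 4(1), the projections $\pi_0$ and $\pi_j$ induce isomorphisms
$$D\cong G'/\pi_0(G''\cap S_j),\qquad D\cong G'/\pi_j(G''\cap S_0).$$
These are $S$-equivariant, with $S$ acting on the right-hand sides through $\pi_0$ and $\pi_j$ respectively. We must show that $D=1$.

For $k,l\notin\{0,j\}$, the element $[b_l^{-1}b_0,\,b_l^{-1}b_k]$ lies in $G''\cap S_j$. Its $0$th coordinate is $[b,a^{e_{-k}-e_{-l}}]$. Hence $\pi_0(G''\cap S_j)\ge L_d$, and symmetrically $\pi_j(G''\cap S_0)\ge L_{d^*}$, where
$$d=\gcd(m,\ e_k-e_l:k,l\notin\{0,-j\}),\qquad d^*=\gcd(m,\ e_k-e_l:k,l\notin\{0,j\}).$$
The sets $X\setminus\{0,-j\}$ and $X\setminus\{0,j\}$ intersect and cover $X\setminus\{0\}$. Admissibility therefore gives $\gcd(d,d^*)=1$. In particular, one of $d,d^*$ is less than $m$, so $D$ is finite and soluble by Lemma 5.

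Suppose $D\ne1$, and let $V$ be a simple $S$-module quotient of $D/D'$. Through $\pi_0$, it is a simple quotient of the $G/G'$-module $G'/L_dG''$. By Lemma 4(2) and simplicity, $b$ acts trivially on it. So does $a^d$. Thus the image of $S$ in $\operatorname{Aut}V$ has order dividing $d$. Using $\pi_j$ instead, this order divides $d^*$. Hence $S$ acts trivially on $V$.

It follows that $V$ is a quotient of $G'/L_d\gamma_3$, which has exponent dividing $d$. Likewise its exponent divides $d^*$. So $V=0$, a contradiction. ∎

## 5. Proofs of Theorems A and B

We first show that
$$|G:G^{(n_0)}|<\infty\qquad\text{and}\qquad (G^{(n_0)})^X\le G^{(n_0+1)}. \tag{7}$$
When $n_0=2$, the first assertion is Lemma 4(3). Since $G'/\gamma_3$ is cyclic, we have $[\gamma_3,G']=G''$. By (5), the second assertion for $n_0=2$ therefore holds whenever $\gamma_3^X\le G''$.

**The case $m=3$.** Here $e_1\ne e_2$. In odd prime degree, a non-symmetric vector satisfies $S'=(G')^X$ by [3, Lemma 3.4]. So (5) gives $\gamma_3^X\le G''$.

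Now let $m\ge4$ and $d=d(e)$. For $2j\ne0$, the group $[N_{0j},G',G''\cap S_j]$ lies in $G'''$ and is supported in $\{0\}$. By Lemmas 4 and 6, its $0$th projection is $[L_{e_{-j}},G,G']$. Multiplying over all such $j$ gives
$$[L_d,G,G']^X\le G'''. \tag{8}$$

**The case $d=1$.** Here $[L_d,G,G']=[\gamma_3,G']=G''$, so (8) gives (7).

**The case $1<d<m$.** Use the groups $A_n$ of Lemma 5. By (8) and (5), $A_n^X\le G^{(n+1)}$ for all $n\ge2$. Since $A_4=G^{(4)}$, this gives the inclusion in (7).

If $A_n$ has finite index in $G$, then $G^{(n)}/A_{n+1}$ has centre of finite index. By Schur's theorem, its derived subgroup $G^{(n+1)}/A_{n+1}$ is finite. We know that $A_0$, $G'$ and $G''$ have finite index. Hence so do, in turn, $A_1$, $A_2$, $G'''\ge A_2^X$, $A_3$ and $G^{(4)}\ge A_3^X$.

**The case $d=m$.** Here $m=2h$, the entry $\lambda=e_h$ is a unit, and all other entries vanish. So $b_i$ is supported in $\{i,i+h\}$. In particular, $b$ commutes with $[b,a^\lambda]=b_0^{-1}b_\lambda$. Therefore
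$$[b_h,b_0,b_1^{-1}b_h]=\bigl([a^\lambda,b,a^\lambda],1,\dots,1\bigr)\in G''.$$
As $G=\langle a^\lambda,b\rangle$ and $[a^\lambda,b,b]=1$, the element $[a^\lambda,b,a^\lambda]$ normally generates $\gamma_3$. So $\gamma_3^X\le G''$. This completes the proof of (7).

*Proof of Theorem B.* By (7) and Lemma 4(1), $G^{(n+1)}=(G^{(n)})^X$ holds for $n=n_0$. Taking derived subgroups gives it for all $n\ge n_0$. So every $G^{(n)}$ has finite index, and $\sigma$ and $\tau$ are finite.

By Lemma 2, $|G:S'|=m^{m+1}$ and $|G^X:S'|=m^{2m}\sigma$. Thus every finite-index subgroup $H\le S'$ satisfies
$$|G:H|=\frac{|G^X:H|}{m^{m-1}\sigma}.$$
Taking $H=G^{(n+1)}$ gives the recursion. Taking $H=G''$ gives $|G:G''|=m^{m+1}\tau/\sigma$. When $n_0=2$, formula (2) follows by induction. ∎

*Proof of Theorem A.* If condition 1 fails, then all the others fail by Proposition 3.

Suppose it holds. We have just proved conditions 2 and 3, and $G$ is regular branch over $G^{(4)}$. Iterating Theorem B gives $G^{(n+4)}\le\operatorname{Rist}(n)$. In a level-transitive group, every non-trivial normal subgroup contains $\operatorname{Rist}(n)'$ for some $n$ [4, proof of Theorem 4]. Such a subgroup of $G$ therefore contains $G^{(n+5)}$ and has finite index. ∎

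## 6. Proof of Theorem C

We begin with notation that applies whenever $n_0=2$, so that $(G'')^X\le G''$.

Identify the cyclic module $M=G'/G''$ with a quotient ring of $\mathbb Z[x,y]/(x^m-1,y^m-1)$. Here $c$ corresponds to $1$, and $a,b$ act as $x,y$. Then $[b,a^r]$ corresponds to $\nu_r(x)$, and $\gamma_3/G''$ is the ideal $\mathfrak a=(x-1,y-1)$. By Lemma 4, $(y-1)^m=0$.

Let $W\subseteq U\subseteq M^X$ be the images of $G''$ and $S'$. The element $b_i$ acts on coordinate $i$ as $y$, and on coordinate $k\ne i$ as $x^{e_{k-i}}$. On the other hand, every $b_i$ acts as $y$ on $U/W\cong S'/G''\le M$. Hence
$$(b_i-1)^mU\subseteq W,\qquad (b_i-b_l)U\subseteq W\qquad(i,l\in X). \tag{9}$$

**Step 1: the images of $U$ and $W$ modulo $\mathfrak a^X$.** Identify $(G'/\gamma_3)^X$ with $R$, sending $c$ in coordinate $k$ to $z^k$. The group $(G/\gamma_3)^X$ has class two, so commutators in it are bilinear. The commutator $[b_i,b_j]$ maps to
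$$\omega_{ij}=e_{i-j}z^i-e_{j-i}z^j=z^jr_{i-j}.$$
So $S'$ maps onto $J_0$.

The elements $b_l^{-1}b_i$ generate $G'$ modulo $S'$. Hence the image of $G''$ is spanned by the images $\omega_{ij}+\omega_{jl}+\omega_{li}$ of the commutators $[b_l^{-1}b_i,b_l^{-1}b_j]$. Up to signs and powers of $z$, these are the stated generators of $J_1$. So $G''$ maps onto $J_1$.

It remains to prove that $\mathfrak a^X\subseteq W$ when $e$ is not special.

**Step 2: reduction modulo $\mathfrak a^2$.** The set $\mathfrak k=\{r\in M:(r,0,\dots,0)\in W\}$ is an ideal. Apply $(b_j-1)^m$ to the image of $[b_0,b_j]$. This kills coordinate $j$, so (9) gives
$$(x^{e_{-j}}-1)^m\,\nu_{e_{-j}}(x)\in\mathfrak k .$$
Multiplying by $x-1$ shows that every $x^{e_k}-1$ is nilpotent modulo $\mathfrak k$. These elements generate the ideal $(x-1)$, and $y-1$ is nilpotent. Hence $(\mathfrak a^N)^X\subseteq W$ for some $N$.

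Suppose we know that
$$\mathfrak a^X\subseteq W+(\mathfrak a^2)^X. \tag{10}$$
Applying the operators $g-1$, $g\in S$, repeatedly gives $(\mathfrak a^n)^X\subseteq W+(\mathfrak a^{n+1})^X$ for all $n\ge1$. Then $\mathfrak a^X\subseteq W$. So it suffices to show that if (10) fails, then $e$ is special.

**Step 3: a functional equation.** The group $\mathfrak a/\mathfrak a^2$ is spanned by $x-1$ and $y-1$, and is annihilated by $m$. Assume that (10) fails. Then, for some prime $p\mid m$ and $F=\overline{\mathbb F}_p$, the additive maps $(\mathfrak a/\mathfrak a^2)^X\to F$ vanishing on the image of $W\cap\mathfrak a^X$ form a non-zero finite-dimensional $F$-space.

This space is invariant under the coordinate shift, so it contains an eigenvector
$$\Phi(v)=\sum_k\theta^k\phi(v_k),\qquad \theta^m=1,\quad \phi\ne0.$$
Put $\alpha=\phi(x-1)$ and $\beta=\phi(y-1)$. From now on, read the $e_k$ in $F$. Define $t:X\to F$ by $t(0)=\beta$ and $t(i)=\alpha e_i$ for $i\ne0$.

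Evaluate $\Phi$ on $(b_{-i}-1)[b_k,b_0]$. By (9), for each $k\neq0$ the resulting value
$$\theta^ke_k\,t(i+k)-e_{-k}\,t(i)\quad\text{is independent of } i. \tag{11}$$

If $\alpha=0$, choose $k$ with $e_k\ne0$. The expression in (11) is then non-zero at $i=-k$ and zero at $i\notin\{0,-k\}$, which is impossible. So we may scale $\phi$ to have $\alpha=1$. Then $t$ is non-constant, by admissibility.

**Step 4: solving the equation.** Since $t$ is non-constant, (11) shows that $e_k=0$ if and only if $e_{-k}=0$. Let $H\le X$ be generated by the $k$ with $e_k\ne0$. By (11), the class of $t$ modulo constant functions is an eigenvector for the translations by $H$. So there is a homomorphism $\rho:H\to F^\times$ such that, for all $k\in H$,
$$t(i+k)-\rho(k)t(i)\ \text{ is independent of }i,\qquad t(-k)=\theta^k\rho(k)\,t(k). \tag{12}$$
The second identity follows by comparison with (11) when $e_k\neq0$, and is trivial otherwise.

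Suppose $H\ne X$. Taking $i\notin H$ shows that the constant in (12) is zero. Taking $i=0$ then gives $t(k)=\beta\rho(k)$ on $H$. This is case (a).

Suppose $H=X$, and write $\rho(k)=\xi^k$. If $\xi\ne1$, then $t(k)=\lambda\xi^k+\mu$ with $\lambda\ne0$. When $\mu=0$ we are in case (a). When $\mu\ne0$, the second identity in (12) reads
$$\lambda\xi^{-k}+\mu=\lambda(\theta\xi^2)^k+\mu(\theta\xi)^k\qquad(k\in X).$$
Linear independence of characters leaves two possibilities. Either $\theta\xi=1$ and $\xi=-1$, which is case (c), or $\theta\xi^2=1$ and $\lambda=\mu$, which is case (b).

Finally, if $\xi=1$, then $t(k)=\lambda k+\mu$ with $\lambda\ne0$, and
$$\mu-\lambda k=\theta^k(\mu+\lambda k)\qquad(k\in X).$$
For $\theta\ne1$ the functions $1,k,\theta^k,k\theta^k$ are linearly independent, so $\theta=1$. Then $2\lambda=0$, so $p=2$ and we are in case (c).

In every case $e$ is special. This proves Theorem C. ∎

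## 7. Computing the constants for special vectors

The groups $\Gamma'$ and $\Delta'$ of Section 2 are free of finite rank, with bases given by the Reidemeister–Schreier process. Put $E=\Gamma'/\Gamma''$. Inclusion and $\psi$ induce maps
$$\iota:\Delta'/\Delta''\to E,\qquad \Psi:\Delta'/\Delta''\to E^X,$$
given by integer matrices computable from $e$. Define
$$I_0=0,\qquad I_{n+1}=\iota\bigl(\Psi^{-1}(I_n^X)\bigr).$$
This is an ascending chain in a finitely generated abelian group. So $I_{n+1}=I_n$ for some $n$, and the chain is constant from the first such $n$ on. Call its final value $I$.

**Proposition 7.** *If $e$ is admissible and $n_0=2$, then $G'/G''\cong E/I$, and*
$$\sigma=|E^X:I^X+\operatorname{im}\Psi|,\qquad \tau=\sigma\,|E/I|\,m^{1-m}.$$

*Proof.* By Lemma 2, $\mathcal K\le\Gamma'$. Put $I^*=\mathcal K\Gamma''/\Gamma''$, so that $E/I^*=G'/G''$.

If $w\in\Delta'$ has $\Psi(w)\in(I^*)^X$, then its image in $G$ lies in $(G'')^X\le G''$, so $\iota(w)\in I^*$. By induction, $I\subseteq I^*$.

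Conversely, let $\Lambda$ be the preimage of $I$ in $\Gamma'$, and let $w\in\Delta$ satisfy $\psi(w)\in\Lambda^X$. The $b$-exponent sums of the coordinates of $\psi(w)$ vanish, so $w\in\Delta'$. Since $I=\iota(\Psi^{-1}(I^X))$, we get $w\in\Lambda$. By Lemma 1, $I^*\subseteq I$.

The formulas now follow from $(G'')^X\le S'$, $\tau/\sigma=|S':G''|$ and $|G':S'|=m^{m-1}$. ∎

## 8. Examples

**Generalised Fabrykowski–Gupta groups.** Let $m\ge5$ and $e=(1,0,\dots,0)$. This vector is not special, because in each of (a)–(c) the support of $e$ modulo $p$ is symmetric. The element $r_3-z^2r_1-r_2=-z^3$ is a unit, so $\sigma=\tau=1$ and
$$|G:G^{(n)}|=m^{m^{n-1}+1}\qquad(n\ge1).$$

**Large values of $\tau$.** In prime degree, (1) gives $\tau\le m^2$. No bound of the form $m^C$ holds in general.

Let $q\mid m$ with $3\le q<m$. Put $e_k=0$ if $q\mid k$, and $e_k=1$ otherwise. Since $e_1=e_2=1$ and $e_q=0$, this vector is not special. Clearly $J_0=(z-1)$. We have $r_k\equiv z^k-1$ modulo $z^q-1$ for all $k$, and $r_{q+1}-zr_q-r_1=z(z^q-1)$. So $J_1=(z^q-1)$. Thus $\sigma=m$ and $\tau=m^q$.

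**The second Grigorchuk group.** Here $m=4$ and $e=(1,0,1)$. This vector is special and admissible, with $n_0=2$. We show that $\sigma=4$ and $\tau=32$, so that
$$\log_2|G:G^{(n)}|=\frac{31\cdot4^{n-2}+8}{3}\qquad(n\ge2).$$
As in the previous example, $|R/J_0|=4$ and $|R/J_1|=16$. So Theorem C does not extend to all admissible vectors.

Use the notation of Section 6. The elements $b_0,b_1,b_2,b_3$ act on $M^X$ as
$$(y,x,1,x),\quad(x,y,x,1),\quad(1,x,y,x),\quad(x,1,x,y).$$
The $S$-module $U$ is generated by the shifts of $w=[b_0,b_1]=(1,-1,0,0)$. By (9),
$$\begin{aligned}(b_3-1)w&=(x-1,0,0,0)\in U,\\ (b_0-b_2)w&=(y-1,0,0,0)\in W,\\ (b_3-b_2)w&=(x-1,x-1,0,0)\in W.\end{aligned}$$
Hence $\mathfrak a^X\subseteq U$, so $\sigma=4$ by Step 1. Also $(\mathfrak a^2)^X\subseteq W$ by (5).

By Lemma 2, $M/(y-1)=G'/S'\cong(\mathbb Z/4)[x]/(\nu_4(x))$. So $\mathfrak a/(\mathfrak a^2,y-1)$ has order $2$. The displayed elements of $W$ and their shifts now show that $W\cap\mathfrak a^X$ has index at most $2$ in $\mathfrak a^X$.

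To see that the index is $2$, map $M$ onto $\mathbb F_2[u]/(u^2)$ by $x\mapsto1+u$ and $y\mapsto1$. Let $f:M^X\to\mathbb F_2[u]/(u^2)$ be the sum of the images of the coordinates. In this quotient, each $b_i$ acts as $1+u$ on exactly one of any two adjacent coordinates, and trivially on the other. Hence $f(w^g)=\varepsilon(g)u$ for $g\in S$, and likewise for the shifts of $w$. So $f$ vanishes on $[S',G']$.

Modulo $S'$, the group $G'$ is generated by $g_1=b_2^{-1}b_0$, $g_2=b_3^{-1}b_1$ and $c$. Modulo $y-1$, their commutators in $M^X$ are
$$[g_1,g_2]=0,\qquad [g_1,c]=(1,0,-1,0),\qquad [g_2,c]=(0,-x^{-1},0,x^{-1}).$$
Therefore $f(W)=0$, whereas $f(x-1,0,0,0)=u\ne0$. The index is thus $2$, and Step 1 gives $\tau=2\,|R/J_1|=32$.
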